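\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Ab}{\mathcal A}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Automorphisms of Fulton--MacPherson spaces]%
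{Automorphisms of Fulton--MacPherson Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of $n$ distinct points on a smooth complex projective variety $X$ is compactified by the Fulton--MacPherson space $X[n]$. Massarenti conjectured that for $X$ of general type and $n\ge 3$ its automorphism group is $S_n\times\Aut(X)$. We prove this conjecture and determine the group for every $X$ of dimension at least two. The only further automorphisms are translations by an abelian variety acting on $X$ and the duality of plane triangles. We also show that $X[n]$ determines $X$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the symmetries of compactified configuration spaces. Let $X$ be a smooth connected complex projective variety and $U\subseteq X^n$ the set of $n$-tuples of distinct points. Fulton and MacPherson \cite{FM} compactify $U$ by a normal crossing divisor. Their space $X[n]$ is obtained from $X^n$ by blowing up all the diagonals. Relabelling the points and applying an automorphism of $X$ to all of them gives an inclusion
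\[
 S_n\times\Aut(X)\ \subseteq\ \Aut(X[n]),
\]
and one asks whether there are any other automorphisms.

For the closely related space $\overline M_{0,n}$, Bruno and Mella \cite{BM} prove that all automorphisms are permutations if $n\ge 5$. They obtain this from a study of the fibrations of $\overline M_{0,n}$.

Massarenti \cite{Mas} takes up the question for $X[n]$. He computes the identity component of $\Aut(X[n])$. For $n\ge 3$ he shows that the above inclusion is an equality if $X$ is a curve of genus different from one, or a product of curves of genus at least two. He conjectures equality for all $X$ of general type.

We answer the question without any hypothesis on the geometry of $X$. Two things have to be understood. First, an automorphism of $X[n]$ need not a priori preserve the boundary, since $X$ may contain many rational curves. Secondly, an automorphism of $X^n$ preserving the diagonals may mix the factors. The second phenomenon does occur. If an abelian variety acts on $X$, then we can translate a configuration by an amount which depends on the configuration itself. Such maps are the projective analogue of the tame automorphisms of configuration spaces of the affine line, see \cite{LZ}. Denote by $\Ab$ the largest abelian subvariety of $\Aut^0(X)$.

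\begin{introtheorem}
Let $\dim X\ge 2$ and $n\ge 3$, and assume $(X,n)\ne(\PP_2,3)$. Then every automorphism of $X[n]$ is given on $U$ by
\[
 x\ \longmapsto\ \big(h(x)\cdot\alpha(x_{\sigma(1)}),\ldots,h(x)\cdot\alpha(x_{\sigma(n)})\big)
\]
with $\sigma\in S_n$, $\alpha\in\Aut(X)$ and a morphism $h\colon X^n\to\Ab$. Moreover,
\[
 \Aut(X[n])\ =\ S_n\times\Aut(X)\qquad\Longleftrightarrow\qquad \Ab=0.
\]
\end{introtheorem}

A variety of general type has finite automorphism group, so this proves Massarenti's conjecture. It applies equally to all surfaces and higher-dimensional varieties with $h^0(\Omega_X)=0$ or $h^0(T_X)=0$. The excluded case is a true exception. Passing from the vertices of a triangle to its sides is an involution of $\PP_2[3]$. This is the classical duality of complete triangles, see \cite{Sem}, and we obtain
\[
 \Aut(\PP_2[3])\ =\ S_3\times(\PGL_3(\CC)\rtimes\ZZ/2).
\]
Our proof treats isomorphisms $X[n]\to Y[n]$ for all $n\ge 2$ and shows that they exist only if $X\cong Y$.

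Here is an outline. Section~\ref{sec:screens} recalls the construction of $X[n]$ and describes some subvarieties of its boundary. In Section~\ref{sec:nef} we use them to study nef classes whose numerical dimension does not exceed $\dim X$. Section~\ref{sec:translations} classifies the automorphisms of $X^n$ which permute the diagonals. The two parts are combined in Section~\ref{sec:descent}, where the main results are proved.

\tableofcontents

\section{Diagonals and screens}
\label{sec:screens}

In this section we collect what we need about $X[n]$ and its boundary. Throughout, $X$ is a smooth connected complex projective variety of dimension $d\ge 2$, and $n\ge 2$. Cohomology is taken with rational coefficients, divisor classes are rational, and $\PP(V)$ is the space of lines in $V$.

Set $N:=\{1,\ldots,n\}$. The letters $S,T$ denote subsets of $N$ with at least two elements. The \emph{diagonal} $\Delta_S\subseteq X^n$ consists of the tuples whose coordinates indexed by $S$ coincide, and $I_S$ is its ideal sheaf. The space $X[n]$ is the closure of $U$ in the fibre product over $X^n$ of the blow-ups $\Bl_{\Delta_S}X^n$. Equivalently,
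\[
 \pi\colon X[n]\ \to\ X^n
\]
is the blow-up of the product of the $I_S$. We write $p_i$ for the $i$-th projection of $X^n$ and also for its composition with $\pi$.

We use the following facts from \cite{FM}; see also \cite{Li}. The variety $X[n]$ is smooth and projective. The exceptional divisors of $\pi$ are $2^n-n-1$ prime divisors $D_S$ with $\pi(D_S)=\Delta_S$, and
\[
 I_S\cdot\mathcal O_{X[n]}\ =\ \mathcal O(-E_S),
 \qquad\text{where}\qquad
 E_S\ :=\ \sum_{T\supseteq S}D_T .
\]
The $E_S$ and the $D_S$ span the same space. Hence every divisor class on $X[n]$ has a unique expression
\begin{equation}
\label{eq:coefficients}
 L\ =\ \pi^*A\ -\ \sum_S c_SE_S .
\end{equation}
We call the $c_S$ the \emph{coefficients} of $L$.

\begin{remark}
\label{rem:lift}
An isomorphism $X^n\to Y^n$ which maps the set of diagonals onto the set of diagonals respects the product of their ideals. It therefore lifts to an isomorphism $X[n]\to Y[n]$.
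\end{remark}

In local analytic coordinates on $X$ the diagonals are linear subspaces. This gives the following description of the fibres of $\pi$, compare \cite{FM,CGK}. For a $d$-dimensional vector space $V$, a \emph{screen} for $S$ is a point of $\PP(V^S/V)$, that is, a configuration in $V$ up to translation and scaling. Let $F_S(V)$ be the closure of the image of the rational map
\[
 \PP(V^S/V)\ \dashrightarrow\ \prod_{T\subseteq S}\PP(V^T/V),
\]
and let $\eta_T$ be the pullback of the hyperplane class from the factor indexed by $T$. The variety $F_S(V)$ has dimension $d(|S|-1)-1$, all $\eta_T$ are nef, and $\eta_S$ has top self-intersection one.

A point $x\in X^n$ partitions $N$ into blocks of equal coordinates. The fibre $\pi^{-1}(x)$ is the product of the $F_S(V)$ over the blocks $S$ with $|S|\ge2$, where $V$ is the tangent space of $X$ at the point of the block. On this fibre $-E_T$ restricts to $\eta_T$ if $T$ lies in a block, and to zero otherwise. In particular, if $S$ is the only non-trivial block, then \eqref{eq:coefficients} gives
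\begin{equation}
\label{eq:restriction}
 L|_{F_S(V)}\ =\ \sum_{T\subseteq S}c_T\,\eta_T .
\end{equation}

\begin{lemma}
\label{lem:signs}
If $L$ is nef, then $c_S\ge 0$ holds whenever $|S|\le 3$.
\end{lemma}

\begin{proof}
For $|S|=2$ we have $F_S(V)=\PP_{d-1}$, and $c_S$ is the degree of $L$ on it. For $|S|=3$ fix a line $\ell\subseteq V$. The screens lying in $\ell$ form a line in $\PP(V^S/V)$. On its strict transform the three screens for the pairs in $S$ are constant, so $L$ has degree $c_S$ there.
\end{proof}

For $d\ge3$ the fibres of $\pi$ are large enough for our purposes. For $d=2$ we have to let them move along a suitable curve. Call a morphism $\nu\colon\PP_1\to X$ to a surface \emph{unbalanced} if $\nu^*T_X\cong\mathcal O(a)\oplus\mathcal O(b)$ with $a>b$.

\begin{lemma}
\label{lem:unbalanced}
If a surface $X$ contains a rational curve, then it admits an unbalanced morphism.
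\end{lemma}

\begin{proof}
Let $\nu$ be non-constant and $\nu^*T_X\cong\mathcal O(a)\oplus\mathcal O(b)$ with $a\ge b$. The differential of $\nu$ shows $a\ge2$. If $a=b$, then $\nu$ is very free and $X$ is rational. In that case take a line if $X=\PP_2$, and a general fibre of a ruling otherwise.
\end{proof}

\begin{construction}
\label{cst:test}
If $d\ge3$, let $C$ be a point and $\nu\colon C\to X$ any map. If $d=2$, assume that $X$ contains a rational curve, and let $\nu\colon C=\PP_1\to X$ be unbalanced. Set
\[
 P\ :=\ \PP(\nu^*T_X)\ \to\ C .
\]
Let $i,j,k,l\in N$ be distinct. We define three morphisms to $X[n]$, as far as $n$ permits. In each of them the points which do not move along $C$ are kept fixed outside $\nu(C)$, and there are no collisions besides the stated ones.
\begin{enumerate}
\item Let $x_i=x_j$ move along $C$ with arbitrary screen. This gives $P\to X[n]$, and $L$ has degree $c_{ij}$ on the fibres of $P\to C$.
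\item In addition let $x_k=x_l$ be a fixed point with arbitrary screen. This gives $P\times\PP_{d-1}\to X[n]$, and $L$ has degree $c_{kl}$ on the second factor.
\item Let $x_i=x_j=x_k$ move along $C$. To tangent directions $[v],[w]$ assign the limit of the configuration $(0,\varepsilon v,w)$ as $\varepsilon\to0$. Its screen for $\{i,j\}$ is $[v]$, and its other three screens depend linearly on $[w]$. This gives $P\times_CP\to X[n]$. On the fibres over $C$ the class $L$ has bidegree
\[
 (c_{ij},\ c_{ik}+c_{jk}+c_{ijk}).
\]
\end{enumerate}
\end{construction}

\begin{lemma}
\label{lem:big}
A nef class on $P$, $P\times\PP_{d-1}$ or $P\times_CP$ which is ample on the fibres over $C$ has positive top self-intersection. The last two varieties have dimension greater than $d$.
\end{lemma}

\begin{proof}
For $d\ge3$ the class is ample, and $2d-2>d$. For $d=2$ the last two varieties are threefolds, and $P$ is a Hirzebruch surface with a section $C_0$ of square $-m<0$. Let $f$ be the class of a fibre over $C$ and $s:=C_0+mf$. Then $s$ is nef, $s^2=m$ and $s\cdot C_0=0$.

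On $P$ our class is $as+ef$ with $a>0$. Intersecting with $C_0$ gives $e\ge0$, so its square is at least $a^2m$. The claim for $P\times\PP_1$ follows. On $P\times_CP$ the class is $as_1+a's_2+ef$ with $a,a'>0$. Intersecting with $C_0\times_CC_0$ gives $e\ge0$, so its cube is at least $3a^2a'm$.
\end{proof}

\section{Nef classes of small numerical dimension}
\label{sec:nef}

In this section we study the classes which can define a morphism from $X[n]$ to a variety of dimension $d$. We will see that they tend to come from $X^n$.

\begin{definition}
A divisor class $L$ on $X[n]$ is \emph{small} if it is nef and $L^{d+1}=0$ holds in $H^*(X[n])$.
\end{definition}

\begin{example}
\label{ex:lines}
Let $X=\PP_2$ and let $H_i$ be the pullback of the hyperplane class under $p_i$. The coordinates of the cross product $x_i\times x_j$ generate $I_{ij}$. Hence the line through $x_i$ and $x_j$ defines a morphism $\lambda_{ij}\colon\PP_2[n]\to\PP_2^\vee$. The corresponding class
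\[
 \Lambda_{ij}\ :=\ H_i+H_j-E_{ij}
\]
is small and does not come from $\PP_2^n$.
\end{example}

\begin{theorem}
\label{thm:small}
Let $L$ be a small class on $X[n]$ which is not a pullback from $X^n$.
\begin{enumerate}
\item We have $c_{ij}>0$ for some pair $\{i,j\}$.
\item If $d\ge3$, then every morphism $\PP_2\to X$ is constant.
\item If $X$ is a rational surface, then $X\cong\PP_2$ and $L$ is a multiple of some $\Lambda_{ij}$.
\end{enumerate}
\end{theorem}

The proof has two parts. We first show that only one coefficient of $L$ survives, which reduces the problem to $X[2]$. There the equation $L^{d+1}=0$ becomes an identity in the cohomology of $X\times X$.

\begin{lemma}
\label{lem:higher}
Let $L$ be small, and assume that at most one pair has a non-zero coefficient. Then $c_S=0$ holds for all $|S|\ge3$.
\end{lemma}

\begin{proof}
Otherwise choose a minimal $S$ with $|S|\ge3$ and $c_S\ne0$. By \eqref{eq:restriction} and Lemma~\ref{lem:signs} there are $i,j\in S$ with
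\[
 L|_{F_S(V)}\ =\ c_{ij}\eta_{ij}+c_S\eta_S,\qquad c_{ij}\ge0 .
\]
Take a general configuration in $V$ and move a third point along a general line. The resulting curve in $F_S(V)$ has degree zero for $\eta_{ij}$ and degree one for $\eta_S$. Since $L$ is nef, this shows $c_S>0$. Thus $L$ has positive top self-intersection on $F_S(V)$. But this variety has dimension at least $2d-1>d$, a contradiction.
\end{proof}

\begin{proposition}
\label{pro:one_pair}
Assume that $d\ge3$ or that $X$ contains a rational curve. If $L$ is small and $c_{ij}>0$, then all other coefficients of $L$ vanish.
\end{proposition}

\begin{proof}
The pullback of $L$ to any variety of dimension greater than $d$ has top self-intersection zero. We apply this to Construction~\ref{cst:test}~(2) and~(3). Lemma~\ref{lem:big} gives
\[
 c_{kl}\ =\ 0,\qquad c_{ik}+c_{jk}+c_{ijk}\ =\ 0
\]
for all distinct $k,l\notin\{i,j\}$. By Lemma~\ref{lem:signs} each summand of the second equation vanishes. Now Lemma~\ref{lem:higher} applies.
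\end{proof}

We turn to the blow-up $\beta\colon X[2]\to X\times X$ of the diagonal $\Delta\cong X$, with exceptional divisor $E$. Consider a small class
\[
 M\ =\ \beta^*A-E .
\]
Let $A_1,A_2\in H^2(X)$ be the restrictions of $A$ to $X\times\{x\}$ and $\{x\}\times X$. The fibres of both projections $X[2]\to X$ are the blow-ups $\Bl_xX$, and $M$ is nef on all of them. Hence
\begin{equation}
\label{eq:positive}
 A_i^d\ \ge\ 1,\qquad A_i\cdot\Gamma\ \ge\ 1\quad\text{for every curve }\Gamma\subseteq X .
\end{equation}
Next expand $M^{d+1}=0$ and push forward by $\beta$. Every term which involves $E$ comes from the diagonal. We obtain
\begin{equation}
\label{eq:diagonal}
 A^{d+1}\ =\ \Delta_*\gamma\qquad\text{for some }\gamma\in H^2(X),
\end{equation}
where $\Delta_*$ is the Gysin map.

\begin{proposition}
\label{pro:plane}
In this situation, if there is a non-constant morphism $\iota\colon\PP_2\to X$, then $d=2$.
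\end{proposition}

\begin{proof}
With the hyperplane class $H$ of $\PP_2$ write
\[
 \iota^*A_1=b_1H,\qquad \iota^*A_2=b_2H,\qquad \iota^*\gamma=cH .
\]
By \eqref{eq:positive} both $b_i$ are positive. Pull back \eqref{eq:diagonal} along $\iota\times\mathrm{id}\colon\PP_2\times X\to X\times X$. Since $H^1(\PP_2)=0$, the left side becomes $(b_1H+A_2)^{d+1}$. The right side becomes the pushforward of $cH$ along the graph of $\iota$. Intersecting with $H$ and with $A_2$ gives
\[
 (d+1)\,b_1A_2^d\ =\ c,\qquad \binom{d+1}{2}\,b_1^2A_2^d\ =\ c\,b_2 .
\]
The first equation shows $c>0$, and dividing yields $2b_2=db_1$. Exchanging the factors of $X\times X$ gives $2b_1=db_2$. Thus $d=2$.
\end{proof}

\begin{proposition}
\label{pro:surface}
In the same situation, if $X$ is a rational surface, then $X\cong\PP_2$ and $M=\Lambda_{12}$.
\end{proposition}

\begin{proof}
Let $K$ be the canonical class and $c_2$ the Euler number of $X$. The normal bundle of $\Delta$ is $T_X$, so the usual blow-up formulae read
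\[
 \beta_*E=0,\qquad \beta_*E^2=-\Delta,\qquad \beta_*E^3=\Delta_*K,\qquad E^4=c_2-K^2 .
\]
As $X$ has no odd cohomology, we have $A=A_1\otimes1+1\otimes A_2$ and $\Delta_*\gamma=\gamma\otimes\mathrm{pt}+\mathrm{pt}\otimes\gamma$. Expanding $M^3$ shows that \eqref{eq:diagonal} holds with $\gamma=3(A_1+A_2)+K$. Comparing K\"unneth components we find
\[
 \gamma\ =\ 3(A_2^2)\,A_1\ =\ 3(A_1^2)\,A_2 .
\]
Taking squares and using \eqref{eq:positive} gives $A_1^2=A_2^2$, and hence $A_1=A_2=:B$. With the rational number $v:=B^2$ we arrive at
\[
 K\ =\ (3v-6)\,B .
\]
Now we use $M^4=0$ and Noether's formula $c_2=12-K^2$:
\begin{align*}
 0\ &=\ 6v^2-24v-8\,B\cdot K+c_2-K^2\\
 &=\ 6v^2-24v-8v(3v-6)+12-2v(3v-6)^2\\
 &=\ -6\,(v-1)(3v^2-6v+2).
\end{align*}
The quadratic factor has no rational root. So $v=1$ and $K^2=9$. This means that $X\cong\PP_2$, and $B=-K/3$ is the class of a line.
\end{proof}

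\begin{proof}[Proof of Theorem~\ref{thm:small}]
The first assertion follows from Lemmas~\ref{lem:signs} and~\ref{lem:higher}. After relabelling and scaling we may assume $c_{12}=1$.

In the other two cases Proposition~\ref{pro:one_pair} applies. It shows that $L$ is the pullback of a class $L'$ under the birational morphism
\[
 X[n]\ \to\ \Bl_{\Delta_{12}}X^n\ =\ X[2]\times X^{n-2}.
\]
The class $L'$ is nef. Pullback on cohomology is injective, so $L'^{\,d+1}=0$. Hence $L'$ restricts to a small class $M=\beta^*A-E$ on $X[2]$, and Proposition~\ref{pro:plane} gives (2).

In case (3), Proposition~\ref{pro:surface} gives $X\cong\PP_2$ and $L'=\Lambda_{12}+\sum_{k\ge3}b_kH_k$. Nefness of $L'$ implies $b_k\ge0$. The effective classes $\Lambda_{12}^2H_k$ are non-zero, so $L'^{\,3}=0$ forces $b_k=0$.
\end{proof}

\section{Automorphisms permuting the diagonals}
\label{sec:translations}

In this section we assume $n\ge3$ and determine the automorphisms of $X^n$ which permute the diagonals. We set $G:=\Aut^0(X)$ and $\mathfrak g:=H^0(X,T_X)$.

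The following facts on algebraic groups can be found in \cite{BSU}. We have $\Aut^0(X^n)=G^n$. The group $G$ has a largest abelian subvariety $\Ab$, and this is central. A morphism $X\to G$ whose image contains the identity takes values in $\Ab$, because its image generates a complete connected subgroup. By the theorem of Nishi and Matsumura the natural homomorphism $\Ab\to\Alb(X)$ has finite kernel. In particular, the stabilisers in $\Ab$ are finite, and a very general point of $X$ has trivial stabiliser. We write commutative subgroups of $G$ additively.

We also use the rigidity lemma \cite[\S4]{Mum}: if $Z$ is a complete variety and a morphism defined on $Z\times W$ contracts one fibre $Z\times\{w\}$, then it factors through $W$.

\begin{construction}
Let $h\colon X^n\to\Ab$ be a morphism, and let $\Ab$ act diagonally on $X^n$. We define
\[
 t_h\colon X^n\to X^n,\qquad x\ \mapsto\ h(x)\cdot x .
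\]
The difference $h(a\cdot x)-h(x)$ vanishes for $a=0$, so by rigidity it does not depend on $x$. Thus there is an endomorphism $e_h$ of $\Ab$ with
\[
 h(a\cdot x)\ =\ h(x)+e_h(a).
\]
We call $h$ \emph{admissible} if $1+e_h$ is an automorphism of $\Ab$.
\end{construction}

\begin{theorem}
\label{thm:diagonals}
Let $n\ge3$. The automorphisms of $X^n$ which permute the diagonals are precisely the compositions $\sigma\circ t_h\circ\alpha^{\times n}$ with $\sigma\in S_n$, $\alpha\in\Aut(X)$ and $h$ admissible.
\end{theorem}

The main point is to control the dependence of one coordinate of such an automorphism on another coordinate of its argument. Fix a base point $o\in X$. For $x\in X^n$ let $x^{(j)}$ be the tuple in which $x_j$ is replaced by $o$.

\begin{proposition}
\label{pro:dependence}
Let $\psi=(\psi_1,\ldots,\psi_n)$ be an automorphism of $X^n$ with $\psi(\Delta_S)=\Delta_S$ for all $S$. Then for every $j$ there is a morphism $h_j\colon X\to\Ab$ with
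\[
 \psi_i(x)\ =\ h_j(x_j)\cdot\psi_i(x^{(j)})\qquad\text{for all }i\ne j .
\]
\end{proposition}

\begin{proof}
Choose distinct $i,k\ne j$. We write $\Delta_{ik}=X\times W$, where the first factor is the $j$-th coordinate and $W\cong X^{n-2}$. On this diagonal $\psi_i$ and $\psi_k$ agree and define a surjective morphism
\[
 u\colon X\times W\ \to\ X .
\]

We begin with the partial derivative $d_ju$ of $u$ along the first factor. Taking the difference of the $i$-th and $k$-th components identifies the normal bundle of $\Delta_{ik}$ with $p_i^*T_X$. Therefore the differential of $\psi$ induces an isomorphism
\[
 \theta\colon p_i^*T_X\ \to\ u^*T_X
\]
on $\Delta_{ik}$. Let $\xi\in\mathfrak g$, viewed as a vector field on the $i$-th factor of $X^n$. Its image under $\psi$ is a vector field $(\zeta_1,\ldots,\zeta_n)\in\mathfrak g^n$, and we have $\theta(p_i^*\xi)=u^*(\zeta_i-\zeta_k)$. Now consider the evaluation map
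\[
 H^0(X,\Omega_X)\otimes\mathfrak g\ \to\ H^0(\Delta_{ik},\,p_j^*\Omega_X\otimes u^*T_X),
 \qquad
 \omega\otimes\xi\ \mapsto\ p_j^*\omega\otimes u^*\xi .
\]
By $\theta$ and the K\"unneth formula, the target has the same dimension as the source and is spanned by the sections $p_j^*\omega\otimes\theta(p_i^*\xi)$. These lie in the image, so the evaluation map is bijective. Hence $d_ju$ is the evaluation of a unique $\mathfrak g$-valued holomorphic one-form $\varpi$ on $X$.

Next we show that $\varpi$ takes values in the centre of $\mathfrak g$. Conjugation by $\psi$ preserves $G^n$, and also the stabiliser of $\Delta_N$ in $G^n$, which is the diagonal copy of $G$. So there is an automorphism $\tau$ of $G$ with
\[
 u(g\cdot y,\,g\cdot w)\ =\ \tau(g)\cdot u(y,w).
\]
Differentiate this with respect to $y$. Since $G$ acts trivially on $H^0(X,\Omega_X)$, the uniqueness of $\varpi$ shows that it is fixed by $\mathrm{Ad}(\tau(g))$ for all $g$. Thus $\varpi$ takes values in the Lie algebra of the connected centre $Z$ of $G$.

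We integrate. For a path $c$ from $o$ to $y$ set $g_c:=\exp\int_c\varpi\in Z$. As $\varpi$ is closed, this depends only on the homotopy class of $c$. The uniqueness of solutions of ordinary differential equations gives
\[
 u(y,w)\ =\ g_c\cdot u(o,w)\qquad\text{for all }w\in W .
\]
In particular $X=Z\cdot u(o,W)$. If $c$ is a loop, then $g_c$ fixes $u(o,W)$ pointwise and commutes with $Z$, so it is the identity. Therefore $y\mapsto g_c$ is a well-defined holomorphic map $h\colon X\to Z$ with $h(o)=0$. Since $X$ is projective, $h$ is a morphism, and it takes values in $\Ab$.

The morphism $x\mapsto(-h(x_j))\cdot\psi_i(x)$ on $X^n$ contracts the fibres in the $j$-th direction which lie in $\Delta_{ik}$. By rigidity it does not depend on $x_j$. The same holds for $\psi_k$. So $h$ satisfies the asserted equation for both $i$ and $k$.

Finally, the equation for a single $i$ determines $h$. Indeed, the difference of two solutions takes values in $\Ab$ which fix all points $\psi_i(x^{(j)})$, and the $\Ab$-orbits of these points cover $X$. Letting $k$ vary, we conclude that $h_j:=h$ works for all indices different from $j$.
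\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonals}]
We first check that $t_h$ is an automorphism exactly if $h$ is admissible. On the orbit of $x$ it is given by
\[
 a\cdot x\ \mapsto\ \big((1+e_h)(a)+h(x)\big)\cdot x .
\]
If $t_h$ is injective, then a free orbit shows that $1+e_h$ is injective, hence an automorphism. Conversely, if $h$ is admissible, set $h':=-(1+e_h)^{-1}\circ h$. Then $t_h\circ t_{h'}$ is the identity. An injective endomorphism of a smooth connected complex projective variety is an automorphism, so $t_{h'}$ and $t_h$ are automorphisms. They preserve each diagonal.

Now let $\psi$ permute the diagonals. For dimension reasons it permutes the $n$ diagonals $\Delta_{N\setminus\{i\}}$. After composing with an element of $S_n$ it fixes each of them. Since $\Delta_{N\setminus\{i\}}\subseteq\Delta_S$ is equivalent to $i\notin S$, it then fixes every diagonal.

Apply Proposition~\ref{pro:dependence} for all $j\ne i$ in turn, and set $h(x):=\sum_jh_j(x_j)$. We obtain morphisms $\alpha_i\colon X\to X$ with
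\[
 \psi_i(x)\ =\ h(x)\cdot\alpha_i(x_i).
\]
Restricting to $\Delta_N$ shows that all $\alpha_i$ equal the same morphism $\alpha$. From $\psi^{-1}(\Delta_{12})=\Delta_{12}$ we see that $\alpha$ is injective, hence an automorphism. Thus $\psi=t_{\tilde h}\circ\alpha^{\times n}$ with $\tilde h:=h\circ(\alpha^{\times n})^{-1}$, and $\tilde h$ is admissible by the first paragraph.
\end{proof}

\begin{corollary}
\label{cor:criterion}
Let $n\ge3$. The group of automorphisms of $X^n$ which permute the diagonals equals $S_n\times\Aut(X)$ if and only if $\Ab=0$.
\end{corollary}

\begin{proof}
If $\Ab=0$, then the only $t_h$ is the identity. Assume $\Ab\ne0$. Since $\Ab\to\Alb(X)$ has finite kernel, Poincar\'e reducibility provides a non-constant morphism $q\colon X\to\Ab$. For $h(x):=q(x_1)-q(x_2)$ we have $e_h=0$. The automorphism $t_h$ preserves each diagonal and is the identity on $\Delta_N$. The only element of $S_n\times\Aut(X)$ with these properties is the identity, whereas $t_h$ moves a very general point.
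\end{proof}

\section{Descent of isomorphisms}
\label{sec:descent}

We are ready to prove the main results. Let $Y$ be a second smooth connected projective variety, and write $\pi_X$, $\pi_Y$ for the two blow-down maps. We say that an isomorphism $\phi\colon X[n]\to Y[n]$ \emph{descends} if $\pi_Y\circ\phi=\psi\circ\pi_X$ holds for an isomorphism $\psi\colon X^n\to Y^n$. In that case $\phi$ matches up the exceptional divisors, so $\psi$ matches up the diagonals. Restricting $\psi$ to $\Delta_N$ gives $X\cong Y$.

\begin{theorem}
\label{thm:descent}
Let $\dim X\ge2$ and $n\ge2$. Every isomorphism $X[n]\to Y[n]$ descends, unless $n=3$ and $X\cong Y\cong\PP_2$. In particular, $X[n]\cong Y[n]$ implies $X\cong Y$.
\end{theorem}

\begin{theorem}
\label{thm:main}
Let $\dim X\ge2$ and $n\ge3$.
\begin{enumerate}
\item If $(X,n)\ne(\PP_2,3)$, then the automorphisms of $X[n]$ are precisely the lifts of the maps $\sigma\circ t_h\circ\alpha^{\times n}$ with $\sigma\in S_n$, $\alpha\in\Aut(X)$ and $h$ admissible. We have $\Aut(X[n])=S_n\times\Aut(X)$ if and only if $\Ab=0$.
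\item We have $\Aut(\PP_2[3])=S_3\times(\PGL_3(\CC)\rtimes\ZZ/2)$, where $\ZZ/2$ acts by inverse transposition.
\end{enumerate}
\end{theorem}

We proceed in two steps. The first shows that only the projective plane can cause a failure of descent. The second treats the plane by means of the incidences between points and lines.

\subsection*{Step 1}
For an isomorphism $\phi\colon X[n]\to Y[n]$ and an ample class $H$ on $Y$ we set
\[
 f_i\ :=\ p_i\circ\phi\colon X[n]\to Y,\qquad L_i\ :=\ f_i^*H .
\]
Since $\dim Y=d$, the classes $L_i$ are small.

\begin{lemma}
\label{lem:descends}
If all $L_i$ are pullbacks from $X^n$, then $\phi$ descends.
\end{lemma}

\begin{proof}
Each $f_i$ contracts the fibres of $\pi_X$. Hence $\pi_Y\circ\phi=\psi\circ\pi_X$ holds with a birational morphism $\psi\colon X^n\to Y^n$. Counting exceptional divisors gives
\[
 b_2(X^n)\ =\ b_2(X[n])-(2^n-n-1)\ =\ b_2(Y^n).
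\]
So $\psi$ has no exceptional divisor. As $Y^n$ is smooth, $\psi$ is an isomorphism.
\end{proof}

\begin{proposition}
\label{pro:only_plane}
If $\phi$ does not descend, then $X\cong Y\cong\PP_2$.
\end{proposition}

\begin{proof}
The inverse of $\phi$ does not descend either, so every conclusion about $Y$ also holds for $X$, and vice versa. By Lemma~\ref{lem:descends} some $L_i$ is not a pullback from $X^n$. Theorem~\ref{thm:small}~(1) provides a positive coefficient $c_{jk}$ of $L_i$. Thus $f_i$ is non-constant on a fibre $\PP_{d-1}$ of $\pi_X$. It follows that $Y$, and by symmetry $X$, admits a non-constant morphism from $\PP_{d-1}$.

For $d\ge3$ this contradicts Theorem~\ref{thm:small}~(2). So $d=2$, and $X$ contains a rational curve. Consider the rational surface $P\to X[n]$ of Construction~\ref{cst:test}~(1) for the pair $\{j,k\}$. By Lemma~\ref{lem:big} the class $L_i$ has positive square on $P$, so $f_i$ maps $P$ onto $Y$. By Castelnuovo's theorem $Y$ is rational, and by symmetry so is $X$. Now Theorem~\ref{thm:small}~(3) gives $X\cong\PP_2$, and by symmetry $Y\cong\PP_2$.
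\end{proof}

\subsection*{Step 2}
From now on let $X=Y=\PP_2$. We use the classes $H_i$ and $\Lambda_{ij}$ of Example~\ref{ex:lines}.

\begin{proposition}
\label{pro:incidence}
Let $\phi$ be an automorphism of $\PP_2[n]$. Then $\phi^*$ permutes the $H_i$, or $n=3$ and $\phi^*$ exchanges the set of the $H_i$ with the set of the $\Lambda_{ij}$.
\end{proposition}

\begin{proof}
A small class coming from $\PP_2^n$ is a multiple of a single $H_i$. Together with Theorem~\ref{thm:small}~(3), this shows that the $H_i$ and the $\Lambda_{ij}$ are exactly the non-zero primitive integral small classes. Hence $\phi^*$ permutes them.

Join two distinct such classes $L,L'$ by an edge if $L^2L'^{\,2}=0$. This holds if and only if the corresponding morphism to $\PP_2\times\PP_2$ is not dominant. The point $x_i$ lies on the line $\lambda_{ij}$. Any other two of our points and lines can be prescribed independently. So the only edges join $H_i$ to the $\Lambda_{ij}$, and $\phi^*$ is an automorphism of this graph.

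The vertices $H_i$ have valence $n-1$ and the vertices $\Lambda_{ij}$ have valence two. This settles the case $n\ne3$. For $n=3$ the graph is a hexagon whose vertices alternate between the two types.
\end{proof}

The duality of complete triangles is classical. We include the short verification that it is regular on $\PP_2[3]$.

\begin{proposition}
\label{pro:duality}
The rational map
\[
 \delta\colon(x_1,x_2,x_3)\ \mapsto\ (x_2\times x_3,\ x_3\times x_1,\ x_1\times x_2)
\]
is an involution of $\PP_2[3]$ with $\delta^*H_k=\Lambda_{ij}$ for $\{i,j,k\}=N$. It commutes with $S_3$ and acts on $\PGL_3(\CC)$ by inverse transposition.
\end{proposition}

\begin{proof}
We work locally on $\PP_2[3]$. Represent the $x_i$ by nowhere vanishing vectors and let $e_{ij}$ be a local equation of $E_{ij}$. The vectors $(x_i\times x_j)/e_{ij}$ vanish nowhere, so they define a morphism $\PP_2[3]\to\PP_2^3$. Set
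\[
 m\ :=\ \frac{\det(x_1,x_2,x_3)}{e_{12}\,e_{13}\,e_{23}} .
\]
The identity $(x_3\times x_1)\times(x_1\times x_2)=\det(x_1,x_2,x_3)\,x_1$ and its cyclic permutations show that $I_{ij}$ pulls back to the principal ideal generated by $m\,e_{ij}$. Consequently $I_{123}=I_{12}+I_{13}+I_{23}$ pulls back to
\[
 m\cdot(e_{12},e_{13},e_{23})\ =\ m\cdot\mathcal O(-E_{123}),
\]
which is invertible as well. By the universal property of blow-ups, $\delta$ is a morphism from $\PP_2[3]$ to itself. The same identity shows $\delta^2=\mathrm{id}$. The remaining assertions are immediate from the formula for $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
By Proposition~\ref{pro:only_plane} we only have to consider automorphisms of $\PP_2[n]$ with $n\ne3$. These permute the $H_i$ by Proposition~\ref{pro:incidence}, and hence descend by Lemma~\ref{lem:descends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
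By Remark~\ref{rem:lift}, the automorphisms of $X[n]$ which descend correspond bijectively to the automorphisms of $X^n$ which permute the diagonals. So (1) follows from Theorem~\ref{thm:descent}, Theorem~\ref{thm:diagonals} and Corollary~\ref{cor:criterion}.

For $\PP_2[3]$ the automorphisms which descend form the group $S_3\times\PGL_3(\CC)$. By Propositions~\ref{pro:incidence} and~\ref{pro:duality} and Lemma~\ref{lem:descends}, every other automorphism descends after composition with $\delta$. This proves (2).
\end{proof}

\end{document}
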